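\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ks}{\kappa^{\mathrm{sing}}}

\title[Global solutions and weak-strong uniqueness for strings]{Global generalized solutions and weak-strong uniqueness for the inextensible string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equations of motion of an inextensible string with one fixed and one free end. We show that its local balance of angular momentum survives weak convergence. This leads to a class of generalized solutions, free of Young measures, which exist globally for all data of finite energy and coincide with the regular solution as long as the latter exists. With friction they converge exponentially to the equilibrium. As the friction grows they converge, uniformly in time, to the gradient flow of the potential energy. We also disprove the conjecture that the tension of a classical solution stays nonnegative.
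\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq2$. A string of unit length and unit density in $\R^d$, which bends freely, does not stretch, and has one end tied to the origin, moves in the space of arcs
\[
\mathcal A=\{\eta\in H^2(0,1;\R^d):\ \eta(1)=0,\ |\p_s\eta|=1\}.
\]
Its kinetic energy defines the $L^2$ metric on $\mathcal A$, see \cite{P12}. Under a constant gravity $g\in\R^d$ and a friction with coefficient $c\geq0$, the motion obeys
\begin{equation}\label{e:whip}
\begin{cases}
\p_{tt}\eta+c\,\p_t\eta=\p_s(\sigma\p_s\eta)+g,\\
|\p_s\eta|=1,
\end{cases}
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{e:bc}
\eta(t,1)=0,\quad \sigma(t,0)=0,\quad \eta(0,\cdot)=\eta_0,\quad \p_t\eta(0,\cdot)=v_0 .
\end{equation}
The scalar unknown $\sigma$ is the tension, and $E(\eta)=-\int_0^1g\cdot\eta\,ds$ is the potential energy. For $c=0$ and $g=0$ this is the geodesic equation on $\mathcal A$, a one-dimensional relative of Euler's equations for an ideal fluid.

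Shi and Vorotnikov \cite{SV} studied the gradient flow of $E$ on $\mathcal A$,
\begin{equation}\label{e:flow}
\p_t\zeta=\p_s(\tau\p_s\zeta)+g,\qquad |\p_s\zeta|=1,
\end{equation}
and constructed global generalized solutions with $\tau\geq0$ which decay exponentially to the hanging state. They connected \eqref{e:flow} with \eqref{e:whip} by two formal arguments, a limit of large friction and a quadratic change of time, and proposed it as a step towards understanding \eqref{e:whip}.

The theory of \eqref{e:whip} itself, developed for $c=0$, consists of two separate parts. Regular solutions exist for a short time. This was shown by Reeken \cite{R79} for an infinite string, by Preston \cite{P11} for $g=0$, and by Iguchi and Takayama \cite{IT25} in the presence of gravity, under the stability condition $\sigma\geq\sigma_*s$ with $\sigma_*>0$; see \cite{IT26} for closed strings. Computations indicate that singularities form \cite{TZN}. For all times, \c{S}eng\"ul and Vorotnikov \cite{SeV} obtained solutions in the sense of generalized Young measures. These are not known to agree with the regular solutions, and \cite[Section 3.2]{SeV} asks for admissibility conditions that would secure weak-strong uniqueness.

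In this paper we construct a class of solutions which is both global and consistent with the regular theory (cf. Definition \ref{d:sol}). As in Serre's relaxed model \cite{Serre} and in \cite{SV}, they take values in the convex set
\[
\K=\{\eta\in W^{1,\infty}(0,1;\R^d):\ \eta(1)=0,\ |\p_s\eta|\leq1\}.
\]
The contact force $\kappa$, which replaces $\sigma\p_s\eta$, is a measure, because a string can be jerked. A function $D(t)\geq0$ records the kinetic energy of unresolved oscillations. It enters the energy inequality and the sign condition on the tension, but \emph{not} the equations of motion. Below, $\|\cdot\|$ is the norm of $L^2(0,1)$.

\begin{thm}\label{t:exist}
For any $\eta_0\in\K$, $v_0\in L^2(0,1;\R^d)$ and $\varepsilon>0$, problem \eqref{e:whip}--\eqref{e:bc} has a generalized solution on $[0,\infty)$ with $D\leq\varepsilon$ almost everywhere. In particular, the equation $\p_{tt}\eta+c\,\p_t\eta=\p_s\kappa+g$ and the energy inequality hold, and the density $\kappa^a$ of the absolutely continuous part of $\kappa$ satisfies
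\begin{equation}\label{e:tang0}
\kappa^a\wedge\p_s\eta=0\ \text{ a.e.},\qquad \int_0^1\big(|\kappa^a|-\kappa^a\cdot\p_s\eta\big)\,ds\leq2\varepsilon\ \text{ for a.e. }t.
\end{equation}
\end{thm}

With $\varepsilon=0$, \eqref{e:tang0} would say that $\kappa^a=\sigma\p_s\eta$ with $\sigma\geq0$ and $\sigma(1-|\p_s\eta|)=0$, which is the relaxed constraint of \cite{Serre,SV}. Behind Theorem \ref{t:exist} lies a compactness property: the force remains tangent to the string under weak convergence, even when the tangents and the velocities oscillate (cf. Proposition \ref{p:compact}).

Our second result answers the question of \cite{SeV}. The regular solutions in it (cf. Definition \ref{d:reg}) include all those provided by \cite{IT25}, down to the lowest regularity treated there.

\begin{thm}\label{t:ws}
Let $(\bar\eta,\bar\sigma)$ be a regular solution on $[0,T]$. There is a constant $C$ such that every generalized solution satisfies, for a.e. $t\in(0,T)$,
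\[
\|\p_t\eta-\p_t\bar\eta\|^2+\int_0^1s\,(1-\p_s\eta\cdot\p_s\bar\eta)\,ds+D
\leq C\Big(\|v_0-\p_t\bar\eta(0)\|^2+\int_0^1s\,(1-\p_s\eta_0\cdot\p_s\bar\eta(0))\,ds\Big).
\]
If the initial data coincide, then $\eta=\bar\eta$ and $D=0$ on $[0,T]$. The same holds, with $D=0$, for every weak solution of \eqref{e:whip}--\eqref{e:bc} which satisfies the energy inequality and has an integrable tension of arbitrary sign.
\end{thm}

Next we describe the long time behaviour, and we justify both derivations of \eqref{e:flow} in \cite{SV}. No smoothness or compatibility of the data is needed.

\begin{thm}\label{t:limit}
Let $\eta_0\in\K$ and $v_0\in L^2(0,1;\R^d)$.
\begin{itemize}
\item[(i)] If $c>0$ and $g\neq0$, every generalized solution converges exponentially to $\eta_\infty=(1-s)g/|g|$. More precisely, $\|\p_t\eta\|^2+D+\|\eta-\eta_\infty\|^2\leq Ce^{-\lambda t}$ for a.e. $t$, where $\lambda^{-1}=\frac5{2c}+\frac{2c}{|g|}$.
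\end{itemize}
Now let $|g|=1$, and let $\zeta$ be a generalized solution of \eqref{e:flow} in the sense of \cite{SV}, with $\tau\geq0$ and $\zeta(0)=\eta_0$.
\begin{itemize}
\item[(ii)] Every generalized solution with friction $c>0$ and gravity $cg$ satisfies
\[
\sup_{t\geq0}\|\eta(t)-\zeta(t)\|^2\leq\frac{16}{c}\Big(1+\frac{\|v_0\|^2}{2c}\Big).
\]
\item[(iii)] Every generalized solution with $c=0$, $v_0=0$ and gravity $g$ satisfies $\|\eta(t)-\zeta(t^2/2)\|=o(t^2)$ as $t\to0$.
\end{itemize}
\end{thm}

It was conjectured in \cite[Section 2.4]{SeV}, and recalled as open in \cite[Section 2]{SV}, that the tension of a classical solution stays nonnegative if it is so initially. We settle this for the boundary conditions \eqref{e:bc}.

\begin{thm}\label{t:sign}
Let $d=3$, $c=0$ and $|g|=1$. For every $k\geq3$ there is a solution $(\eta,\sigma)\in C^k([0,T]\times[0,1])$ with $\sigma(0,s)>0$ for all $s>0$ and $\sigma(T,1)<0$. On the other hand, if a $C^3$ solution has $\sigma(0,\cdot)\geq0$ and $\p_s\eta(t,1)\neq g$ for all $t$, then $\sigma\geq0$ everywhere.
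\end{thm}

We stress what is not proved. We do not show that one can take $\varepsilon=0$ in Theorem \ref{t:exist}, nor that $|\p_s\eta|=1$ persists when no regular solution is available. In that regime we claim no uniqueness either.

The main difficulty is that the energy controls the tension only in $L^1$, and gives no compactness for $\p_s\eta$. The natural convex relaxation of the problem does pass to the limit, but it violates weak-strong uniqueness (cf. Remark \ref{r:convex}). Our idea is to test the equation with vector fields that depend on the solution and rotate each element of the string. This removes the tension. The resulting identity is weakly continuous, and it is also what closes the relative energy estimate.

Several ingredients come from earlier work. Removing a multiplier by means of rotations is the device of Shatah \cite{Sh} and Chen \cite{Ch} for maps into spheres, and the cancellation we use is of div-curl type \cite{Ta}. An $L^1$ bound on the tension was found in \cite{SeV}. Measure-valued reactions are classical for unilateral constraints \cite{Sch}. The relative energy method goes back to Dafermos \cite{Da}; see \cite{BDS,St} for weak-strong uniqueness for ideal fluids and wave maps. Restarting a solution in order to discard its energy defect is borrowed from gas dynamics \cite{FJL}.

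Section \ref{s:str} explains the structure of the problem at a formal level. In Section \ref{s:app} we approximate the string by chains, and in Section \ref{s:lim} we define generalized solutions and prove Theorem \ref{t:exist}. Theorems \ref{t:ws}, \ref{t:limit} and \ref{t:sign} are proved in Sections \ref{s:ws}, \ref{s:dec} and \ref{s:sign}.

\section{The geodesic structure}\label{s:str}

We write $H=L^2(0,1;\R^d)$, with inner product $\la\cdot,\cdot\ra$, and $Q=[0,\infty)\times[0,1]$. Throughout, $u=\p_s\eta$ and $v=\p_t\eta$. The set $\K$ is compact in $H$, and $|E|\leq|g|/2$ on $\K$. Apart from the elementary identities \eqref{e:A} and \eqref{e:At}, this section only serves as motivation.

\subsubsection*{The balance of angular momentum} Let $\omega$ be a function with values in the skew-symmetric matrices $\mathfrak{so}(d)$. If $\eta(1)=0$, we put
\begin{equation}\label{e:A}
A_\omega\eta(s):=-\int_s^1\omega\,\p_s\eta\,dr=\omega(s)\eta(s)+B_\omega\eta(s),\qquad B_\omega\eta(s):=\int_s^1(\p_s\omega)\,\eta\,dr .
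\end{equation}
This is the velocity field which turns the element at $s$ with angular velocity $\omega(s)$. Every vector tangent to $\mathcal A$ at $\eta$ has this form. Since $u\cdot\omega u=0$, equation \eqref{e:whip} gives
\begin{equation}\label{e:dal}
\la\p_tv+cv-g,\,A_\omega\eta\ra=0 .
\end{equation}
This is d'Alembert's principle. When $\omega$ is a step function with one jump, it is the balance of angular momentum for the arc between the free end and the jump.

\subsubsection*{Weak continuity} If $\omega$ is smooth in $(t,s)$, then
\begin{equation}\label{e:At}
\p_t(A_\omega\eta)=\omega v+B_\omega v+A_{\p_t\omega}\eta .
\end{equation}
After an integration by parts in time, \eqref{e:dal} contains $\la v,\p_t(A_\omega\eta)\ra$. The dangerous term $v\cdot\omega v$ vanishes, and $B_\omega$ is a compact operator on $H$. Hence \eqref{e:dal} passes to the limit as soon as the velocities converge weakly in $H$ \emph{at almost every time}.

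\subsubsection*{The virial identity} Multiplying \eqref{e:whip} by $\eta$ gives
\[
\int_0^1\sigma\,ds=\|v\|^2+\la g-cv,\eta\ra-\frac d{dt}\la v,\eta\ra .
\]
If $\sigma\geq0$, this bounds the force in $L^1$ and so excludes fast oscillations of the momentum in time. The sign matters here. For stiff threads which resist compression, fast longitudinal oscillations are expected to modify the limiting equation \cite{DG}.

\subsubsection*{The relative energy} A direct comparison of $v$ with the velocity $\bar v$ of a regular solution produces the term $\int(\sigma-\bar\sigma)(u-\bar u)\cdot\p_t\bar u\,ds$, which the energy does not control. We compare $v$ with $A_\omega\eta$ instead, where $\omega$ is the angular velocity of the regular solution. By \eqref{e:dal}, the tension $\sigma$ then never appears.

\section{Approximation}\label{s:app}

Let $\T$ be the space of all $\phi\in H^1(0,\infty;H)$ which vanish for large $t$ and satisfy $\p_s\phi\in L^\infty(Q)$ and $\phi(t,1)=0$. Given a Lipschitz curve $\eta:[0,\infty)\to H$ and an initial velocity $v_0$, we set
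\begin{equation}\label{e:Lambda}
\Lambda(\phi):=\int_0^\infty\big(\la v,\p_t\phi\ra+\la g-cv,\phi\ra\big)\,dt+\la v_0,\phi(0)\ra,\qquad \phi\in\T .
\end{equation}
The letter $\chi$ will always denote a nonnegative function in $C_c^\infty([0,\infty))$.

We replace the string by a chain of $N$ straight links which resist extension strongly and do not resist compression. Let $s_k=k/N$. Let $X_N$ be the space of continuous maps $[0,1]\to\R^d$ which vanish at $s=1$ and are affine on each cell $[s_{k-1},s_k]$, and let $I_N$ be the nodal interpolation. We seek $\eta^N:[0,\infty)\to X_N$ such that
\begin{equation}\label{e:chain}
\la\p_tv^N+cv^N-g,\phi\ra+\la\kappa^N,\p_s\phi\ra=0\quad\text{for all }\phi\in X_N,
\end{equation}
where
\[
\kappa^N:=N^3q^N\frac{u^N}{|u^N|},\qquad q^N:=(|u^N|-1)_+ .
\]
Given $\eta_0\in\K$ and $v_0\in H$, we take $\eta^N(0)=I_N\eta_0\in\K$, and we let $v_0^N$ be the orthogonal projection of $v_0$ onto $X_N$. These data converge to $\eta_0$ and $v_0$ in $H$. Since $\kappa^N$ is a globally Lipschitz function of $u^N$, the system of ordinary differential equations \eqref{e:chain} has a unique global solution. We denote its functional \eqref{e:Lambda} by $\Lambda^N$, and its elastic energy by $U^N:=\frac12N^3\|q^N\|^2$.

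\begin{prop}\label{p:app}
The following statements hold, with $C$ independent of $N$.
\begin{itemize}
\item[(i)] The function $\frac12\|v^N\|^2+U^N+E(\eta^N)+c\int_0^t\|v^N\|^2$ is constant. Moreover, $\|v^N\|\leq C$ and $|u^N|\leq1+C/N$.
\item[(ii)] $\iint_Q\chi|\kappa^N|\leq\Lambda^N(\chi\eta^N)$ for every $\chi$, and $U^N\to0$ in $L^1_{loc}([0,\infty))$.
\item[(iii)] $\Lambda^N(A_\omega\eta^N)\to0$ for every $\omega\in C_c^\infty(Q;\mathfrak{so}(d))$.
\end{itemize}
\end{prop}

\begin{proof}
We omit the superscript $N$ on the solution. Integrating \eqref{e:chain} in time gives
\begin{equation}\label{e:chainweak}
\Lambda^N(\phi)=\iint_Q\kappa\cdot\p_s\phi\qquad\text{for all }\phi\in\T\text{ with values in }X_N .
\end{equation}

(i) Take $\phi=v$ in \eqref{e:chain} to get the identity. Initially $U=0$, and $|E(\eta)|\leq|g|\,\|u\|\leq|g|(1+\sqrt{2U})$. Hence $\|v\|^2+U\leq C$. As $q$ is constant on each cell, $N^2q^2\leq2U\leq C$.

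(ii) Take $\phi=\chi\eta$ in \eqref{e:chainweak} and note that $\kappa\cdot u\geq|\kappa|$. By (i), $\Lambda^N(\chi\eta)$ is bounded, so $\kappa$ is bounded in $L^1_{loc}(Q)$. The second claim follows from $U=\frac12\int_0^1|\kappa|q\,ds\leq CN^{-1}\int_0^1|\kappa|\,ds$.

(iii) Let $\omega^N$ be the average of $\omega$ in $s$ over each cell, and let $\phi=-\int_s^1\omega^Nu\,dr$. Then $\phi$ takes values in $X_N$ and $\kappa\cdot\p_s\phi=0$, so $\Lambda^N(\phi)=0$. Put $\rho=A_\omega\eta-\phi$. Since $u$ is constant on each cell, whole cells do not contribute to $\rho$, and
\[
\rho(t,s)=-\Big(\int_s^{s_k}(\omega-\omega^N)\,dr\Big)u(t,s)\qquad\text{for }s\in(s_{k-1},s_k).
\]
The matrix in brackets and its time derivative are $O(N^{-2})$. Moreover, $\|\p_tu\|=\|\p_sv\|\leq CN\|v\|$, because $v\in X_N$. Thus $\|\rho\|+\|\p_t\rho\|\leq C/N$, and $\Lambda^N(A_\omega\eta)=\Lambda^N(\rho)\to0$.
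\end{proof}

\section{Limiting problem}\label{s:lim}

We say that a function $F$ on $(0,\infty)$ \emph{decreases from} $F_0\in\R$ if it agrees almost everywhere with a nonincreasing function bounded above by $F_0$. Equivalently, $\int_0^\infty\chi'F\,dt+\chi(0)F_0\geq0$ for every $\chi$.

\begin{defi}\label{d:sol}
Let $\eta_0\in\K$ and $v_0\in H$. A triple $(\eta,\kappa,D)$ is a generalized solution of \eqref{e:whip}--\eqref{e:bc} if the following conditions hold.
\begin{itemize}
\item[(i)] The curve $\eta:[0,\infty)\to\K$ is Lipschitz in the norm of $H$, with $\eta(0)=\eta_0$. The force $\kappa$ is an $\R^d$-valued Radon measure on $Q$, and $0\leq D\in L^\infty(0,\infty)$.
\item[(ii)] (Linear momentum.) $\Lambda(\phi)=\int_Q\p_s\phi\cdot d\kappa$ for all $\phi\in\T\cap C^\infty(Q)$.
\item[(iii)] (Angular momentum.) $\Lambda(A_\omega\eta)=0$ for all $\omega\in C_c^\infty(Q;\mathfrak{so}(d))$.
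\item[(iv)] (Sign of the tension.) $\int_Q\chi\,d|\kappa|\leq\Lambda(\chi\eta)+2\int_0^\infty\chi D\,dt$ for every $\chi$.
\item[(v)] (Energy.) With $K:=\frac12\|v\|^2+D$, the function $K+E(\eta)+2c\int_0^tK$ decreases from $\E_0:=\frac12\|v_0\|^2+E(\eta_0)$.
\end{itemize}
\end{defi}

Condition (ii) contains the initial velocity and the condition at the free end. Written out, (iv) reads
\begin{equation}\label{e:vir}
\int_Q\chi\,d|\kappa|\leq\int_0^\infty\Big(\chi\big(2K+\la g-cv,\eta\ra\big)+\chi'\la v,\eta\ra\Big)dt+\chi(0)\la v_0,\eta_0\ra .
\end{equation}
To interpret (iii) and (iv) pointwise, we split $\kappa=\kappa^a\,dsdt+\ks$ into its absolutely continuous and singular parts.

\begin{lem}\label{l:test}
Assume (i) and (ii) of Definition \ref{d:sol}. If $\phi\in\T$ and $|\p_s\phi|\leq m$ a.e. for some $m\in C_c(Q)$, then
\[
\Big|\Lambda(\phi)-\iint_Q\kappa^a\cdot\p_s\phi\Big|\leq\int_Qm\,d|\ks| .
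\]
\end{lem}

\begin{proof}
Extend $\phi$ evenly across $t=0$ and $s=0$, and oddly across $s=1$. Extend $m$ evenly across all three lines. Mollify both with a nonnegative kernel which is even in each variable. The mollification $\phi^\delta$ belongs to $\T\cap C^\infty(Q)$ and converges to $\phi$ in $H^1(0,\infty;H)$. Furthermore, $\p_s\phi^\delta\to\p_s\phi$ a.e., and $|\p_s\phi^\delta|\leq m^\delta$, where $m^\delta\to m$ uniformly. Insert $\phi^\delta$ in (ii) and let $\delta\to0$.
\end{proof}

\begin{prop}\label{p:tang}
Every generalized solution satisfies
\[
\kappa^a\wedge u=0\ \text{ a.e. in }Q,\qquad \int_0^1\big(|\kappa^a|-\kappa^a\cdot u\big)\,ds\leq2D(t)\ \text{ for a.e. }t.
\]
Conversely, suppose that (i) and (ii) hold with $\kappa=\sigma u$, where $\sigma\in L^1_{loc}(Q)$. Then (iii) holds. If also $\sigma\geq0$ and $\sigma(1-|u|)=0$, then (iv) holds with $D=0$.
\end{prop}

\begin{proof}
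Let $f\in C_c^\infty(Q)$ and $\omega=f\,(e_i\otimes e_j-e_j\otimes e_i)$. We apply Lemma \ref{l:test} to $\phi=A_\omega\eta$, which belongs to $\T$ by \eqref{e:At}, with $m=|f|$. By (iii),
\[
\Big|\iint_Qf\,(\kappa^a_iu_j-\kappa^a_ju_i)\Big|\leq\int_Q|f|\,d|\ks| .
\]
An absolutely continuous measure dominated by a singular one is zero, so $\kappa^a\wedge u=0$.

Next take $\phi=\chi\eta$ and $m=\chi$. The lemma and (iv) give
\[
\int_Q\chi\,d|\kappa|\leq\iint_Q\chi\,\kappa^a\cdot u+\int_Q\chi\,d|\ks|+2\int_0^\infty\chi D\,dt .
\]
The singular parts cancel, and the second claim follows since $\chi$ is arbitrary.

If $\kappa=\sigma u$, the lemma gives $\Lambda(\phi)=\iint_Q\sigma u\cdot\p_s\phi$ for all $\phi\in\T$. The choices $\phi=A_\omega\eta$ and $\phi=\chi\eta$ prove the converse statements.
\end{proof}

We now prove that the class of generalized solutions is closed under weak convergence.

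\begin{prop}\label{p:compact}
Let $(\eta^n,\kappa^n,D^n)$ be either a sequence of generalized solutions, or the sequence of chains \eqref{e:chain} with $N=n$ and $D^n=0$. Suppose that the initial data satisfy $\eta_0^n\to\eta_0$ and $v_0^n\rightharpoonup v_0$ in $H$, and that the initial energies converge to $\E_*$. Then, along a subsequence,
\[
\eta^n\to\eta\ \text{ in }C_{loc}([0,\infty);H),\qquad v^n(t)\rightharpoonup v(t)\ \text{ for a.e. }t,\qquad \kappa^n\overset{*}{\rightharpoonup}\kappa,
\]
and there is $D$ such that $(\eta,\kappa,D)$ satisfies Definition \ref{d:sol} with $\E_*$ in place of $\E_0$. In particular, the limit is a generalized solution if $v_0^n\to v_0$ strongly.
\end{prop}

\begin{proof}
For generalized solutions let $J_n$ be the identity and $U^n=0$. For chains let $J_n=I_n$. In both cases put $K^n=\frac12\|v^n\|^2+D^n$. By Definition \ref{d:sol}, or by Proposition \ref{p:app} and \eqref{e:chainweak}, we know the following:
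\begin{itemize}
\item $K^n\leq C$, $|u^n|\leq1+C/n$, and \eqref{e:vir} holds, so that $|\kappa^n|$ is locally bounded;
\item $\Lambda^n(J_n\phi)=\int_Q\p_s(J_n\phi)\cdot d\kappa^n$ for all $\phi\in\T\cap C^\infty(Q)$;
\item $\Lambda^n(A_\omega\eta^n)\to0$ for all $\omega\in C_c^\infty(Q;\mathfrak{so}(d))$.
\end{itemize}

\emph{Step 1: convergence.} By the Arzel\`a--Ascoli theorem, a subsequence of $\eta^n$ converges in $C_{loc}([0,\infty);H)$ to a Lipschitz curve $\eta$ in $\K$. Then $u^n(t)\rightharpoonup u(t)$ for every $t$, and $v^n\overset{*}{\rightharpoonup}v$ in $L^\infty(0,\infty;H)$. We may also assume that $\kappa^n\overset{*}{\rightharpoonup}\kappa$ and that $K^n\overset{*}{\rightharpoonup}K$ in $L^\infty(0,\infty)$. By lower semicontinuity, $D:=K-\frac12\|v\|^2\geq0$.

Let $\psi\in C^\infty([0,1];\R^d)$ with $\psi(1)=0$. Testing the momentum equation with $\phi=f(t)\psi(s)$ shows that $t\mapsto\la v^n,J_n\psi\ra$ is bounded in $BV(0,T)$ for every $T$. Since $J_n\psi\to\psi$, it follows that $\la v^n,\psi\ra\to\la v,\psi\ra$ in $L^1(0,T)$. Let $\psi$ run over a countable set which is dense in $H$. Along a diagonal subsequence, $v^n(t)\rightharpoonup v(t)$ in $H$ for a.e. $t$.

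\emph{Step 2: angular momentum.} By \eqref{e:At} and skew-symmetry,
\begin{equation}\label{e:LA}
\Lambda(A_\omega\eta)=\int_0^\infty\big(\la v,B_\omega v+A_{\p_t\omega}\eta\ra+\la g-cv,A_\omega\eta\ra\big)dt+\la v_0,A_{\omega(0)}\eta_0\ra ,
\end{equation}
and the same formula holds for $\eta^n$. For a.e. $t$, the functions $B_\omega v^n$, $A_{\p_t\omega}\eta^n$ and $A_\omega\eta^n$ are integrals over $(s,1)$ of weakly convergent sequences. They therefore converge strongly in $H$. The integrands in \eqref{e:LA} thus converge for a.e. $t$, and they are uniformly bounded. The initial term converges for the same reason. Hence $\Lambda(A_\omega\eta)=\lim\Lambda^n(A_\omega\eta^n)=0$.

\emph{Step 3: the remaining conditions.} Condition (ii) follows because $J_n\phi$ and its first derivatives converge uniformly. In \eqref{e:vir} the left side is lower semicontinuous and the right side converges, which gives (iv). Finally, $K^n+U^n+E(\eta^n)+2c\int_0^tK^n$ decreases from the initial energy of $\eta^n$, and $U^n\to0$ in $L^1_{loc}$. This property passes to the limit in its formulation with test functions.
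\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Propositions \ref{p:app} and \ref{p:compact} give a generalized solution for any data in $\K\times H$. In view of Proposition \ref{p:tang}, it remains to arrange that $D\leq\varepsilon$.

Let $(\eta,\kappa,D)$ be a generalized solution and let $t_*\geq0$. By (ii), the function $t\mapsto\la v,\psi\ra$ has locally bounded variation for each smooth $\psi$ with $\psi(1)=0$. Hence $v(t)$ has a weak limit $v_*$ as $t\downarrow t_*$ outside a null set. Let $\chi_j$ be nonincreasing, equal to $1$ on $[0,t_*]$, and equal to $0$ beyond $t_*+1/j$. For every $\phi\in\T$,
\[
\lim_{j\to\infty}\Lambda(\chi_j\phi)=\int_0^{t_*}\big(\la v,\p_t\phi\ra+\la g-cv,\phi\ra\big)dt+\la v_0,\phi(0)\ra-\la v_*,\phi(t_*)\ra .
\]
Multiplying the test functions by $\chi_j$, we see that (ii)--(iv) hold for this limiting functional and for the restrictions of $\kappa$ and $D$ to $t\in[0,t_*]$.

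Now take any generalized solution which starts at time $t_*$ from $(\eta(t_*),v_*)$, and add its relations (ii)--(iv) to these. The terms containing $v_*$ cancel. So the concatenated curve, with the sum of the two forces, satisfies (i)--(iv). It also satisfies (v), by the weak lower semicontinuity of the norm.

If $D\leq\varepsilon$ fails on a set of positive measure, choose for $t_*$ the essential infimum of $\{t:D(t)>\varepsilon\}$. Then $D\leq\varepsilon$ a.e. on $(0,t_*)$. There are times $t_j\downarrow t_*$, outside any given null set, with $D(t_j)>\varepsilon$. Therefore
\[
\tfrac12\|v_*\|^2+E(\eta(t_*))\leq\liminf_{j\to\infty}\big(K(t_j)-\varepsilon+E(\eta(t_j))\big)\leq\E_0-\varepsilon .
\]
We restart at $t_*$ and repeat the argument for the new solution. Each restart lowers the initial energy by at least $\varepsilon$, and the energy is bounded below by $-|g|/2$. The process stops after finitely many steps.
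\end{proof}

\section{Weak-strong uniqueness}\label{s:ws}

\begin{defi}\label{d:reg}
A solution $(\bar\eta,\bar\sigma)$ of \eqref{e:whip}--\eqref{e:bc} on $[0,T]$ is regular if
\[
\bar\eta\in C([0,T];H^2)\cap C^2([0,T];H^1),\quad \sqrt s\,\p_{sst}\bar\eta\in C([0,T];L^2),\quad \bar\sigma\in C^1([0,T];W^{1,\infty}),
\]
and $\bar\sigma\geq\sigma_*s$ for some constant $\sigma_*>0$.
\end{defi}

We recall the result of Iguchi and Takayama \cite[Theorem 1.1]{IT25}. Let $d=3$, $c=0$, $|g|\in\{0,1\}$ and $m\geq4$. Let $X^m$ be the space with squared norm $\sum_{j\leq m}\int_0^1s^j|\p_s^jf|^2ds$. The tension of a smooth solution is determined by
\begin{equation}\label{e:bvp}
-\p_{ss}\sigma+|\p_su|^2\sigma=|\p_sv|^2,\qquad \sigma(t,0)=0,\qquad \p_s\sigma(t,1)=-g\cdot u(t,1).
\end{equation}
Suppose that $(\eta_0,v_0)\in X^m\times X^{m-1}$, with $|\p_s\eta_0|=1$ and $\p_s\eta_0\cdot\p_sv_0=0$, and that the initial tension is at least a positive multiple of $s$. Suppose also that the derivatives $\p_t^j\eta(0,1)$, $j\leq m-1$, computed formally from the equations, vanish. Then on some interval $[0,T]$ there is a solution with
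\[
\eta\in\bigcap_{j\leq m}C^j([0,T];X^{m-j}),\qquad \p_s\sigma\in C^1([0,T];L^\infty),\qquad \sigma\geq\sigma_*s .
\]
By the embeddings in \cite[Section 2]{IT25}, this solution is regular in our sense, and it is of class $C^k$ if $m$ is large in terms of $k$.

\begin{proof}[Proof of Theorem \ref{t:ws}]
We use only conditions (i) and (iii) of Definition \ref{d:sol} on $[0,T]$, and the following consequence of (v):
\begin{equation}\label{e:en}
\tfrac12\|v(t)\|^2+D(t)\leq\tfrac12\|v_0\|^2+\int_0^t\la g-cv,v\ra\,dt'\qquad\text{for a.e. }t.
\end{equation}
By Proposition \ref{p:tang}, the proof therefore also covers the weak solutions mentioned in the theorem. Constants depend only on $T$, $c$ and the regular solution.

\emph{Step 1: the angular velocity.} Write $\bar u=\p_s\bar\eta$, $\bar v=\p_t\bar\eta$, $\bar\kappa=\bar\sigma\bar u$, and put
\[
\omega:=\p_t\bar u\otimes\bar u-\bar u\otimes\p_t\bar u .
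\]
Since $|\bar u|=1$, we have $\p_t\bar u=\omega\bar u$, and hence $\bar v=A_\omega\bar\eta$. Let $\ell(s)=1+\log(1/s)$. The Cauchy--Schwarz inequality on $(s,1)$ gives $|f(s)|\leq C\ell(s)^{1/2}(\|f\|+\|\sqrt s\,\p_sf\|)$ for any $f$. We apply this to $\p_t\bar u$. Noting that $\p_t\omega=\p_{tt}\bar u\otimes\bar u-\bar u\otimes\p_{tt}\bar u$, we obtain
\begin{equation}\label{e:om}
|\omega|\leq C\ell^{1/2},\qquad \|\p_t\omega\|+\|\sqrt s\,\p_s\omega\|\leq C .
\end{equation}
Let $f\in H$, and let $\xi$ be Lipschitz with $\xi(1)=0$. The Cauchy--Schwarz inequality on $(s,1)$ and Fubini's theorem give
\begin{equation}\label{e:ops}
\|B_\omega f\|\leq\|\sqrt s\,\p_s\omega\|\,\|f\|,\qquad \|A_{\p_t\omega}\xi\|\leq\|\p_t\omega\|\,\|\sqrt s\,\p_s\xi\| .
\end{equation}
Moreover, $|A_\omega\xi(s)|\leq\big(\int_s^1|\omega|^2r^{-1}dr\big)^{1/2}\|\sqrt s\,\p_s\xi\|\leq C\ell(s)\|\sqrt s\,\p_s\xi\|$. All powers of $\ell$ are integrable, so
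\begin{equation}\label{e:ops2}
\|A_\omega\xi\|+\|\omega A_\omega\xi\|\leq C\|\sqrt s\,\p_s\xi\| .
\end{equation}

\emph{Step 2: testing with $V:=A_\omega\eta$.} There are smooth skew-symmetric $\omega^j$ such that $\omega^j$, $\p_t\omega^j$ and $\sqrt s\,\p_s\omega^j$ converge in $L^2((0,T)\times(0,1))$ to $\omega$, $\p_t\omega$ and $\sqrt s\,\p_s\omega$. Indeed, as $\delta\to0$ the functions $\omega(t,\delta+(1-\delta)s)$ converge in this sense. They belong to $H^1((0,T)\times(0,1))$, where smooth functions are dense. In particular $\omega^j\to\omega$ in $C([0,T];L^2)$.

Passing to the limit with the help of \eqref{e:ops}, we find that \eqref{e:At} holds for our $\omega$, both for $\eta$ and for $\bar\eta$. Thus $V$ is bounded and $\p_tV\in L^\infty(0,T;L^1)$. We also find from (iii) and \eqref{e:LA} that, for a.e. $t$,
\[
\la v(t),V(t)\ra=\la v_0,V(0)\ra+\int_0^t\big(\la v,B_\omega v+A_{\p_t\omega}\eta\ra+\la g-cv,V\ra\big)dt' .
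\]
Since $v\cdot\omega v=0$ pointwise, the first term in the time integral equals $\int_0^1v\cdot\p_tV\,ds$, with an integrable integrand. We subtract this identity from \eqref{e:en}, and add the identity $\frac12\|V(t)\|^2=\frac12\|V(0)\|^2+\int_0^t\int_0^1V\cdot\p_tV$. With $w:=v-V$ and $w_0:=v_0-V(0)$, the result is
\[
\tfrac12\|w(t)\|^2+D(t)\leq\tfrac12\|w_0\|^2+\int_0^t\!\!\int_0^1w\cdot(g-cv-\p_tV)\,ds\,dt' .
\]
Let $\xi:=\eta-\bar\eta$. Then $V=\bar v+A_\omega\xi$, and the equation for $\bar\eta$ gives
\begin{equation}\label{e:kin}
\tfrac12\|w(t)\|^2+D(t)\leq\tfrac12\|w_0\|^2-\int_0^t\!\!\int_0^1w\cdot\big(\p_s\bar\kappa+c\,\p_t\xi+\p_t(A_\omega\xi)\big)\,ds\,dt' .
\end{equation}

\emph{Step 3: the work of the regular tension.} Put $\Pi(t):=\int_0^1\bar\sigma(1-u\cdot\bar u)\,ds$. As $\bar\kappa(t,0)=0$ and $\eta(t,1)=0$, we have
\[
\Pi(t')-\Pi(t)=\int_0^1\big(\bar\sigma(t')-\bar\sigma(t)\big)ds-\la\bar\kappa(t')-\bar\kappa(t),u(t)\ra+\la\p_s\bar\kappa(t'),\eta(t')-\eta(t)\ra .
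\]
So $\Pi$ is Lipschitz. Now $\p_t\bar\kappa=\p_t\bar\sigma\,\bar u+\omega\bar\kappa$, and
\[
-\la\omega\bar\kappa,u\ra=\la\bar\kappa,\omega u\ra=\la\bar\kappa,\p_sV\ra=-\la\p_s\bar\kappa,V\ra .
\]
Consequently, for a.e. $t$,
\begin{equation}\label{e:pot}
\Pi'=\int_0^1\p_t\bar\sigma\,(1-u\cdot\bar u)\,ds+\la\p_s\bar\kappa,w\ra .
\end{equation}

\emph{Step 4: conclusion.} Let $\mathcal H:=\frac12\|w\|^2+D+\Pi$ and $\mathcal H_0:=\frac12\|w_0\|^2+\Pi(0)$. When we add \eqref{e:kin} and the integral of \eqref{e:pot}, the terms with $\p_s\bar\kappa$ cancel. We expand $\p_t(A_\omega\xi)$ by \eqref{e:At}. Since $\p_t\xi=w+A_\omega\xi$, we have $w\cdot\omega\,\p_t\xi=w\cdot\omega A_\omega\xi$. Therefore
\[
\mathcal H(t)\leq\mathcal H_0+\int_0^t\Big(\int_0^1\p_t\bar\sigma\,(1-u\cdot\bar u)\,ds-\big\la w,\ \omega A_\omega\xi+(c+B_\omega)(w+A_\omega\xi)+A_{\p_t\omega}\xi\big\ra\Big)dt' .
\]
Because $|u|\leq1$, we have $\frac12|\p_s\xi|^2\leq1-u\cdot\bar u$, and so $\|\sqrt s\,\p_s\xi\|^2\leq2\Pi/\sigma_*$. Also $|\p_t\bar\sigma|\leq Cs\leq C\bar\sigma$. By \eqref{e:om}--\eqref{e:ops2}, the integrand is at most $C\mathcal H$. Gronwall's lemma gives $\mathcal H(t)\leq e^{Ct}\mathcal H_0$ for a.e. $t$.

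Finally, $\sigma_*s\leq\bar\sigma\leq Cs$ and $\|(v-\bar v)-w\|^2=\|A_\omega\xi\|^2\leq C\Pi$. Hence $\mathcal H$ is comparable to the left side of the asserted estimate, and $\mathcal H_0$ to its right side.
\end{proof}

\begin{rmk}\label{r:convex}
\upshape Conditions (i), (ii), (iv) and (v) of Definition \ref{d:sol} define a convex set of triples $(\eta,\kappa,K)$. They do not imply Theorem \ref{t:ws}. Let $g=0$ and $c=0$, and identify $\R^2$ with $\mathbb C$. The uniform rotation $\bar\eta=(1-s)e^{it}$, $\bar\sigma=s-s^2/2$, is a regular solution. With $\theta(t)=\sin t$, the triple
\[
\eta=(1-s)e^{i\theta},\qquad \kappa=(s-s^2/2)(i\theta''-\theta'^2)e^{i\theta},\qquad D=\tfrac16\sin^2t
\]
has the same initial data. It satisfies (i) and (ii), and also (v), since $K\equiv\frac16$. It satisfies (iv) because $\la v,\eta\ra=0$ and $\int_0^1|\kappa|\,ds=\frac13(\sin^2t+\cos^4t)^{1/2}\leq2K$. So the nonconvex condition (iii) is indispensable.
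\end{rmk}

\section{Exponential decay and the overdamped limit}\label{s:dec}

All three parts of Theorem \ref{t:limit} follow from a variational inequality, which is the dual form of condition (iv).

\begin{lem}\label{l:vi}
Let $(\eta,\kappa,D)$ be a generalized solution, and let $\zeta:[0,\infty)\to\K$ be Lipschitz in the norm of $H$. Put $\xi=\eta-\zeta$ and $G=\la v,\xi\ra+\frac c2\|\xi\|^2$. Then
\[
G(t)-\int_0^t\big(2K-\la v,\p_t\zeta\ra+\la g-c\,\p_t\zeta,\xi\ra\big)dt'
\]
decreases from $G_0:=\la v_0,\xi(0)\ra+\frac c2\|\xi(0)\|^2$.
\end{lem}

\begin{proof}
Lemma \ref{l:test} with $m=\chi$ gives $\Lambda(\chi\zeta)\leq\int_Q\chi\,d|\kappa|$. Together with (iv), this yields
\begin{align*}
0&\leq\Lambda(\chi\xi)+2\int_0^\infty\chi D\,dt\\
&=\int_0^\infty\Big(\chi'\la v,\xi\ra+\chi\big(2K-\la v,\p_t\zeta\ra+\la g-cv,\xi\ra\big)\Big)dt+\chi(0)\la v_0,\xi(0)\ra .
\end{align*}
In the friction term we substitute $\la v,\xi\ra=\frac12\frac d{dt}\|\xi\|^2+\la\p_t\zeta,\xi\ra$ and integrate by parts.
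\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit} (i)]
Take $\zeta=\eta_\infty$, and let $\tilde E=E(\eta)-E(\eta_\infty)=-\la g,\xi\ra$. Integrating by parts and using $|u|\leq1$, we get
\[
\tilde E=|g|\int_0^1s\Big(1+u\cdot\frac g{|g|}\Big)ds\geq\frac{|g|}2\|\sqrt s\,\p_s\xi\|^2\geq\frac{|g|}2\|\xi\|^2 .
\]
The last step follows by integrating $|\xi(s)|^2\leq\int_s^1|\p_s\xi|^2dr$. Put $\tilde\E=K+\tilde E$ and $L=G+\frac3{2c}\tilde\E$. By Lemma \ref{l:vi} and (v), the function $L+\int_0^t\tilde\E$ decreases from $L_0:=G_0+\frac3{2c}(\E_0-E(\eta_\infty))$. Young's inequality gives
\[
-\frac Kc\leq G\leq\frac Kc+c\|\xi\|^2,\qquad\text{whence}\qquad \frac1{2c}\tilde\E\leq L\leq\frac1\lambda\tilde\E .
\]
Thus $L'\leq-\lambda L$ in the sense of distributions, and $\tilde\E(t)\leq2cL_0e^{-\lambda t}$ for a.e. $t$.
\end{proof}

Now let $|g|=1$. By \cite[Definition 4.1 and Theorem 3]{SV}, for every $\eta_0\in\K$ problem \eqref{e:flow} has a generalized solution with $\tau\geq0$. Such a solution is a curve $\zeta$ in $\K$ with $\zeta(0)=\eta_0$ and $\p_t\zeta\in L^2_{loc}([0,\infty);H)$. For a.e. $t$, the functions $\tau$ and $\tau\p_s\zeta$ belong to $H^1(0,1)$, and
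\[
\p_t\zeta=\p_s(\tau\p_s\zeta)+g,\qquad \tau(t,0)=0,\qquad \tau(1-|\p_s\zeta|^2)=0,\qquad \|\p_t\zeta\|^2\leq\la g,\p_t\zeta\ra .
\]
It follows that $\|\p_t\zeta\|\leq1$ and $\int_0^\infty\|\p_t\zeta\|^2dt\leq1$. Moreover, for a.e. $t$ and all $b\in\K$,
\begin{equation}\label{e:viflow}
\la g-\p_t\zeta,\,b-\zeta\ra=\int_0^1\tau\,\p_s\zeta\cdot(\p_sb-\p_s\zeta)\,ds\leq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:limit} (ii)]
Let $M=1+\|v_0\|^2/(2c)$. For the gravity $cg$ the potential energy ranges in $[-c/2,c/2]$. So (v) gives $\|v\|^2\leq2cM$ and $\int_0^\infty2K\,dt\leq M$. Hence $\int_0^\infty|\la v,\p_t\zeta\ra|\,dt\leq\sqrt M\leq M$.

We apply Lemma \ref{l:vi} with $cg$ in place of $g$. Here $G_0=0$, and $\la cg-c\,\p_t\zeta,\xi\ra\leq0$ by \eqref{e:viflow}. Thus $G\leq2M$, and
\[
\frac c2\|\xi\|^2\leq2M+\|v\|\,\|\xi\|\leq4M+\frac c4\|\xi\|^2 .
\]
This gives $\|\xi\|^2\leq16M/c$ for a.e. $t$, and by continuity for all $t$.
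\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit} (iii)]
Let $\mathcal C$ be the closed convex cone in $H$ generated by $\K-\eta_0$, and let $a$ be the projection of $g$ onto $\mathcal C$. Then $\la g,a\ra=\|a\|^2$, and $\la g,\beta\ra\leq\|a\|\,\|\beta\|$ for $\beta\in\mathcal C$. We use the following criterion. Suppose that
\begin{equation}\label{e:crit}
\|z(t)\|\leq\|a\|,\qquad \liminf_{t\to0}\la z(t),\beta\ra\geq\la g,\beta\ra\quad\text{for all }\beta\in\K-\eta_0 .
\end{equation}
By scaling and density the second inequality extends to $\beta=a$, and hence $z(t)\to a$ in $H$.

Let $y=\eta-\eta_0$. By (v), $\|v\|^2\leq2K\leq2\la g,y\ra\leq2\|a\|\,\|y\|$. Integrating, we get $\|y(t)\|\leq\|a\|t^2/2$, and so $K=O(t^2)$. Lemma \ref{l:vi}, applied to the constant curve $\eta_0+\beta$, gives $\la v,\beta\ra\geq t\la g,\beta\ra-Ct^3$. Therefore $z=2y/t^2$ satisfies \eqref{e:crit}.

Now let $y=\zeta-\eta_0$. Then $\|y(t)\|^2\leq t\int_0^t\|\p_t\zeta\|^2\leq t\la g,y(t)\ra$, so $\|y(t)\|\leq\|a\|t$. By \eqref{e:viflow}, $\la\p_t\zeta,\beta\ra\geq\la g,\beta\ra-2t$. Therefore $z=y/t$ satisfies \eqref{e:crit}.

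We conclude that both $\eta(t)$ and $\zeta(t^2/2)$ equal $\eta_0+\frac{t^2}2a+o(t^2)$.
\end{proof}

\begin{rmk}
\upshape For $c=0$ and $|g|=1$, the upright string $\eta_0=(s-1)g$ is a smooth stationary solution with $\sigma=-s$. For this datum $a\neq0$, since $\la g,\eta_\infty-\eta_0\ra>0$. So every generalized solution released from rest in this position starts to fall. In particular, the positivity of $\bar\sigma$ cannot be omitted from Theorem \ref{t:ws}.
\end{rmk}

\section{The sign of the tension}\label{s:sign}

In this section $d=3$, $c=0$ and $|g|=1$.

\begin{proof}[Proof of Theorem \ref{t:sign}]
\emph{Preservation of the sign.} By \eqref{e:bvp} and the maximum principle, $\sigma(t,\cdot)\geq0$ whenever $\sigma(t,1)\geq0$. Suppose that $\sigma(t,1)=0$ at some time. Then $\sigma(t,\cdot)\geq0$, so $\p_s\sigma(t,1)\leq0$. At the fixed end, \eqref{e:whip} reduces to $\p_s\sigma(t,1)\,u(t,1)+g=0$. This forces $u(t,1)=g$, which was excluded. Hence $\sigma(t,1)$ never vanishes, and it stays positive.

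\emph{The counterexample.} We construct a solution whose part near the fixed end stands upright and at rest, and then lengthen that part.

Let $e$ be a unit vector orthogonal to $g$. Let $\psi=\varphi(s)\sin(ns)$, where $\varphi\in C_c^\infty(0,\frac12)$, $\int_0^1s\varphi^2ds=6$, and $n$ is large. We take the data
\[
\eta_0=(s-1)g,\qquad v_0=-e\int_s^1\psi\,dr .
\]
By \eqref{e:bvp}, the initial tension satisfies $\sigma_0''=-\psi^2$, $\sigma_0(0)=0$ and $\sigma_0'(1)=-1$. It is concave, and $\sigma_0(1)=\int_0^1s\psi^2ds-1\to2$ as $n\to\infty$. We may thus fix $n$ so large that
\begin{equation}\label{e:choice}
\sigma_0\geq s,\qquad \int_0^1s\,(\psi^4-4\sigma_0\psi'^2)\,ds<0 .
\end{equation}

Let $\eta_j$ and $\sigma_j$ be the formal $j$-th time derivatives at $t=0$. Suppose that $\eta_1,\dots,\eta_{j+1}$ vanish on $[\frac12,1]$, which is true for $j=0$. Differentiating \eqref{e:bvp} $j$ times, we find that $\sigma_j'=-\delta_{j0}$ on that interval. Then $\eta_{j+2}=(\sigma_j'+\delta_{j0})g=0$ there. So the compatibility conditions hold to every order. The theorem of \cite{IT25} recalled in Section \ref{s:ws} yields a solution of any prescribed finite smoothness, with $\sigma\geq\sigma_*s$.

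The horizontal component $p=\eta-(\eta\cdot g)g$ solves the linear wave equation $\p_{tt}p=\p_s(\sigma\p_sp)$, with $p(t,1)=0$ and with data vanishing on $[\frac12,1]$. By the finite speed of propagation, $p=0$ on $[\frac34,1]$ for small $t$. The constraint and the equation then give
\begin{equation}\label{e:straight}
\eta=(s-1)g,\qquad \sigma=\sigma(t,1)-(s-1)\qquad\text{for }s\in[\tfrac34,1].
\end{equation}

We claim that $\sigma(t,1)<\sigma(0,1)$ for small $t>0$. Put
\[
Y(t):=\frac12\int_0^1s\,|u-g|^2ds=\frac12+\int_0^1g\cdot\eta\,ds .
\]
By \eqref{e:whip} and \eqref{e:straight}, $Y''(t)=\sigma(t,1)+1$. Since $\p_{tt}u=\p_{ss}(\sigma u)$, at $t=0$ we have
\[
u=g,\qquad \p_tu=\psi e,\qquad \p_t^2u=-\psi^2g,\qquad e\cdot\p_t^3u=(\sigma_0\psi)'' .
\]
Hence $Y'''(0)=0$ and $Y''''(0)=\int_0^1s\big(4\psi(\sigma_0\psi)''+3\psi^4\big)ds$. Integrating by parts and using $\sigma_0''=-\psi^2$, we get
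\[
\int_0^1s\psi(\sigma_0\psi)''ds=-\int_0^1s\sigma_0\psi'^2ds-\frac12\int_0^1s\psi^4ds .
\]
So $Y''''(0)$ is the negative integral in \eqref{e:choice}, which proves the claim.

Fix a small $t_1>0$ and a number $l$ with $\sigma(t_1,1)<l<\sigma(0,1)$. Extend the solution to $s\in[1,1+l]$ by the formulas \eqref{e:straight}. The extension solves \eqref{e:whip}, and its end $s=1+l$ is fixed. Its tension is initially positive for $s>0$, and it is negative at the fixed end at time $t_1$. With $R=1+l$, the pair
\[
R^{-1}\big(\eta(\sqrt R\,t,Rs)-lg\big),\qquad R^{-1}\sigma(\sqrt R\,t,Rs)
\]
is the required solution of unit length, with $T=t_1/\sqrt R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} Y. Brenier, C. De Lellis, L. Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, Comm. Math. Phys. 305 (2011), 351--361.

\bibitem{Ch} Y. Chen, The weak solutions to the evolution problems of harmonic maps, Math. Z. 201 (1989), 69--74.

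\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{DG} T. D. Drivas, D. Glukhovskiy, Geometry of strong forces in continuum mechanics, arXiv:2607.27165.

\bibitem{FJL} E. Feireisl, A. J\"ungel, M. Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, Maximal dissipation and well-posedness of the Euler system of gas dynamics, preprint (2025).

\bibitem{IT25} T. Iguchi, M. Takayama, Well-posedness of the initial boundary value problem for the motion of an inextensible hanging string, arXiv:2502.16904.

\bibitem{IT26} T. Iguchi, M. Takayama, Non-stationary motion of an inextensible closed string, arXiv:2611.20814.

\bibitem{P11} S. C. Preston, The motion of whips and chains, J. Differential Equations 251 (2011), 504--550.

\bibitem{P12} S. C. Preston, The geometry of whips, Ann. Global Anal. Geom. 41 (2012), 281--305.

\bibitem{R79} M. Reeken, Classical solutions of the chain equation I, II, Math. Z. 165 (1979), 143--169, and 166 (1979), 67--82.

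\bibitem{Sch} M. Schatzman, A class of nonlinear differential equations of second order in time, Nonlinear Anal. 2 (1978), 355--373.

\bibitem{SeV} Y. \c{S}eng\"ul, D. Vorotnikov, Generalized solutions for inextensible string equations, J. Differential Equations 262 (2017), 3610--3641; arXiv:1401.2717.

\bibitem{Serre} D. Serre, Un mod\`ele relax\'e pour les c\^ables inextensibles, RAIRO Mod\'el. Math. Anal. Num\'er. 25 (1991), 465--481.

\bibitem{Sh} J. Shatah, Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model, Comm. Pure Appl. Math. 41 (1988), 459--469.

\bibitem{SV} W. Shi, D. Vorotnikov, The gradient flow of the potential energy on the space of arcs, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1702.00747.

\bibitem{St} M. Struwe, Uniqueness for critical nonlinear wave equations and wave maps via the energy inequality, Comm. Pure Appl. Math. 52 (1999), 1179--1188.

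\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\bibitem{TZN} A. Thess, O. Zikanov, A. Nepomnyashchy, Finite-time singularity in the vortex dynamics of a string, Phys. Rev. E 59 (1999), 3637--3640.

\end{thebibliography}

\end{document}
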